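\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\RNN}{\mathbb R^{N\times N}}
\newcommand{\SN}{\mathbb S^{N-1}}
\newcommand{\haus}{\mathcal H^{N-1}}
\newcommand{\imt}{\mathrm{im}_{\rm T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\wks}{\overset{*}{\rightharpoonup}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
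\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title[Nematic elastomers without local inverses]{Quasistatic evolution of
Orlicz--Sobolev nematic elastomers without local inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Bresciani and Stroffolini on nematic
elastomers with Orlicz--Sobolev deformations: the compactness of states with
bounded energy, and the existence of energetic solutions for time-independent and
for time-dependent boundary data. Their argument inverts the deformations on
nested balls. We push test functions forward instead. The divergence identities
say that these push-forwards are Sobolev functions, so Rellich's theorem gives
the strong convergence of the multiplicities. The same functions serve as
cut-offs for the directors.
\end{abstract}

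\maketitle

\section{Introduction}

\subsection{Motivation}
In the model of Barchiesi and DeSimone \cite{BD}, the state of a nematic
elastomer is a pair $q=(y,n)$. Here $y\colon\Omega\to\RN$ is a deformation and $n$
is a unit vector field on the deformed configuration $\Omega^y$. The stored energy
is
\begin{equation}\label{eq:I}
I(q)=\int_\Omega W(Dy,n\circ y)\,dx+\int_{\Omega^y}|Dn|^2\,d\xi .
\end{equation}
The central difficulty is compactness. Along a sequence of states, the directors
live on varying open sets, and one has to pass to the limit in the compositions
$n_k\circ y_k$, although neither factor need be continuous and $y_k$ need not be
injective.

\subsection{Review of the literature}
Continuous deformations are treated in \cite{BD} and, for the analogous magnetic
model, in \cite{KSZ,BDK}. Barchiesi, Henao and Mora-Corral \cite{BHM} obtained
minimizers in $W^{1,p}$, $p>N-1$, by building a theory of local invertibility.
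Henao and Stroffolini \cite{HS} carried that theory over to Orlicz--Sobolev
spaces. Cavitation and fracture are allowed in \cite{BFM}, for almost everywhere
injective maps. Quasistatic evolutions in the classes of \cite{BHM} and \cite{HS}
were constructed by Bresciani \cite{B} and by Bresciani and Stroffolini \cite{BS},
respectively.

The compactness proof of \cite{BS} follows \cite{B}. It uses regular approximate
differentiability, a lemma on the images of nested balls, the stability of
topological images and of local injectivity, the Sobolev regularity of local
inverses, and the weak continuity of their Jacobians.

\subsection{Main results}
We reprove the compactness theorem of \cite{BS} (Theorem~\ref{thm:comp}) and its
two existence theorems (Theorems~\ref{thm:ti} and~\ref{thm:td}) without any of
these tools. They are all replaced by the operator
\[
P_y\varphi(\xi)=\sum_{y(x)=\xi}\varphi(x).
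\]
For a test function $\varphi$, the divergence identities say that
$P_y\varphi\in W^{1,1}(\RN)$. Hence the multiplicities $P_{y_k}1$ converge in
$L^1$, which controls both the images and the compositions. Moreover, $P_y\varphi$
is supported in $\Omega^y$ up to a removable set. It can therefore be used to cut
off the directors, and it shows that the class of states is invariant under
bi-Lipschitz maps of the ambient space.

Two hypotheses of \cite{BS} are not needed: the superlinear growth of $W$ in the
cofactor, and the monotonicity of the coercivity functions.
Remark~\ref{rem:P} corrects a misprint in the formula for the power.

Several ingredients are borrowed. Summing a test function over preimages is a
classical device for quasiregular maps \cite[Chapter~14]{HKM}. Reading the
divergence identities in the deformed configuration underlies the theorems on the
regularity of inverses in \cite{GMS,HM}. The equality of degree and multiplicity
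is known \cite{MTY,BHM,HS}, and so is the closure of the class of deformations
\cite{Mu}; we include the short proofs. Our last step for the compositions is a
variant of the Lusin--Egorov argument in \cite{BDK}. Lemma~\ref{lem:mod} is from
\cite{BS}. The reduction to fixed boundary data is due to Francfort and Mielke
\cite{FM} and was applied to this model in \cite{BS}. As in \cite{BS}, the
evolutions are finally produced by the abstract theorem of \cite{MR}. Our
contribution is the use of $P_y$ in place of local inverses.

\subsection{Structure of the paper}
Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:comp} proves
compactness, and Sections~\ref{sec:ti} and~\ref{sec:td} prove the existence
theorems. The appendix proves two known facts about maps on hypersurfaces.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let $N\ge2$ and let $\Omega\subset\RN$ be a bounded Lipschitz domain. We write
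$|E|$ for Lebesgue measure, $\RNN_+$ for the matrices with positive determinant,
and $\mathbf M(F)$ for the list of all minors of $F$. Throughout, $A$ is an
N-function with $A(2s)\le\kappa A(s)$ for all $s\geq0$. If $N\ge3$, we also assume
\begin{equation}\label{eq:A}
\int_1^\infty\Big(\frac{s}{A(s)}\Big)^{\frac1{N-2}}ds<\infty .
\end{equation}
It follows that
\begin{equation}\label{eq:super}
A(s)/s^{N-1}\to\infty\qquad\text{as }s\to\infty .
\end{equation}
For $N=2$ this is part of the definition of an N-function. For $N\ge3$ the
integrand in \eqref{eq:A} is nonincreasing, so $s$ times the integrand tends to
zero.

Let $\bar A$ be the conjugate of $A$, and let $M^{\bar A}$ be the closure of the
bounded functions in $L^{\bar A}$. This space is separable and its dual is $L^A$.
We have $\|v\|_{L^A}\le1+\int A(|v|)$, and $\int A(|v|)$ is bounded on bounded
subsets of $L^A$.

Curves in $W^{1,p}(0,T;Y)$ are indefinite Bochner integrals, so they are
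differentiable in norm at almost every time. For $p=1$ these are the absolutely
continuous curves used in \cite{BS}.

We shall often use the following standard removability property.
\begin{enumerate}[label=(R)]
\item If $G\subset\RN$ is open and $Z\subset G$ is relatively closed with
$\haus(Z)=0$, then $W^{1,p}(G\setminus Z)=W^{1,p}(G)$.
\end{enumerate}
It holds because almost every line parallel to an axis misses $Z$.

\subsection{Admissible deformations}
The class $\cY$ consists of the maps $y\in W^{1,A}(\Omega;\RN)$ such that
$\det Dy$ is integrable and positive a.e., and
\begin{equation}\tag{DIV}\label{DIV}
\int_\Omega(\dv\psi)\circ y\;\varphi\det Dy\,dx
=-\int_\Omega\psi\circ y\cdot(\cof Dy)D\varphi\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(\RN;\RN)$. We
always use the precise representative of $y$.

For a $C^2$ domain $U\subset\subset\Omega$, let $U_l$ be the set where the signed
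distance from $\partial U$, positive in $U$, exceeds $l$. Put
\[
\Phi_\psi(U)=\int_{\partial U}\psi\circ y\cdot(\cof Dy)\nu_U\,d\haus .
\]
The deformed configuration is defined in \cite{BS} through a class $\mathcal U_y$
of such domains, called \emph{good}. We need only two of its properties.
\begin{enumerate}[label=(G\arabic*)]
\item If $U$ is good, then $y|_{\partial U}$ is continuous and of class $W^{1,A}$,
its tangential gradient is the tangential part of $Dy$, and
$\delta^{-1}\int_0^\delta\Phi_\psi(U_l)\,dl\to\Phi_\psi(U)$ as $\delta\to0^+$ for
every $\psi$.
\item For every $C^2$ domain $U\subset\subset\Omega$, the domain $U_l$ is good for
almost every small $l$.
\end{enumerate}
Property (G1) is part of the definition. Property (G2) is the usual consequence
of slicing and Lebesgue differentiation, see \cite{MS} and
\cite[Section~2]{HS}. (In \cite{BS}, $\partial U$ must also consist of Lebesgue
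points. This is compatible with (G2), as the remaining points form an
$\mathcal H^1$-null set \cite{Ma}.) Set
\[
\imt(y,U)=\{\xi\notin y(\partial U):\deg(y,U,\xi)\ne0\},\qquad
\Omega^y=\imt(y,\Omega)=\bigcup_{U\in\mathcal U_y}\imt(y,U).
\]
These sets are open, and $\imt(y,U)\cup y(\partial U)$ is compact. The next lemma
is known \cite{KKM,MS,HS} and is proved in the appendix.

\begin{lemma}[Maps on hypersurfaces]\label{lem:surf}
Let $y\in\cY$ and $U\in\mathcal U_y$.
\begin{enumerate}[label=(\roman*)]
\item We have $\haus(y(\partial U))<\infty$, and $y$ maps $\haus$-null subsets of
$\partial U$ to $\haus$-null sets.
\item The function $\deg(y,U,\cdot)$ is integrable, and
$\int\deg(y,U,\cdot)\dv\psi\,d\xi=\Phi_\psi(U)$ for all
$\psi\in C_c^\infty(\RN;\RN)$.
\end{enumerate}
\end{lemma}

\subsection{Rate-independent systems}
Consider a metric space $X$, a map $z\colon X\to L^1(\Omega;\RN)$, and an energy
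$\cF\colon[0,T]\times X\to\R$. Put $\cD(p,p')=\|z(p)-z(p')\|_{L^1}$. A state $p$
is \emph{stable} at time $t$ if $\cF(t,p)\le\cF(t,p')+\cD(p,p')$ for all $p'\in X$.
A curve $t\mapsto p_t$ is an \emph{energetic solution} if $p_t$ is stable at
every time $t$, the function $t\mapsto\partial_t\cF(t,p_t)$ is integrable, and
\[
\cF(t,p_t)+\mathrm{Var}_{\cD}(p;[0,t])
=\cF(0,p_0)+\int_0^t\partial_t\cF(\tau,p_\tau)\,d\tau
\qquad\text{for all }t\in[0,T].
\]
Here $\mathrm{Var}_{\cD}$ is the supremum of $\sum_i\cD(p_{t_{i-1}},p_{t_i})$ over
all partitions.

\begin{theorem}[Existence of energetic solutions {\cite[Section~2.1]{MR}}]
\label{thm:MR}
Assume the following.
\begin{enumerate}[label=\rm(E\arabic*)]
\item For each $t$, the sublevels of $\cF(t,\cdot)$ are compact and $z$ is
continuous on them.
\item Each $\cF(\cdot,p)$ is absolutely continuous. There are $\lambda\in L^1(0,T)$,
$c\in\R$ and a set of times of full measure at which, for all $p$, the derivative
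exists and $|\partial_t\cF(t,p)|\le\lambda(t)(\cF(t,p)+c)$.
\item At each such time, the difference quotients converge to
$\partial_t\cF(t,\cdot)$ uniformly on the sublevels of $\cF(t,\cdot)$.
\end{enumerate}
Then every state that is stable at time $0$ is the initial value of a measurable
energetic solution.
\end{theorem}

In \cite{MR} the state space is a product, and the dissipation is a distance on
the second factor. To obtain the form above, take $X\times L^1$ and set the energy
equal to $+\infty$ off the graph of $z$. As usual, stable states are understood to
have finite energy.

\section{Compactness result}\label{sec:comp}

\subsection{Push-forward of test functions}
Let $y\in W^{1,A}(\Omega;\RN)$ have an integrable, a.e.\ positive Jacobian, and let
$\Omega_0$ be its set of approximate differentiability. For scalar or vector
$\varphi$ with $\varphi\det Dy\in L^1(\Omega)$, define
\[
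P_y\varphi(\xi)=\sum_{x\in\Omega_0,\ y(x)=\xi}\varphi(x).
\]
By the area formula \cite[Proposition~2.6]{MS}, $P_y\varphi\in L^1(\RN)$ and
\begin{equation}\label{eq:area}
\int_{\RN}\zeta\,P_y\varphi\,d\xi=\int_\Omega(\zeta\circ y)\,\varphi\det Dy\,dx
\qquad\text{for all bounded measurable }\zeta .
\end{equation}
In particular, preimages of null sets under $y$ are null.

\begin{lemma}[Divergence identities]\label{lem:div}
Such a map $y$ satisfies \eqref{DIV} if and only if, for all
$\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:DP}
P_y\varphi\in W^{1,1}(\RN),\qquad DP_y\varphi=P_y\big((Dy)^{-\top}D\varphi\big).
\end{equation}
In that case, for every measurable $E\subset\RN$,
\begin{equation}\label{eq:DPest}
\int_E|DP_y\varphi|\,d\xi\le\int_{y^{-1}(E)}|\cof Dy|\,|D\varphi|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $\cof F=(\det F)F^{-\top}$, formula \eqref{eq:area} turns \eqref{DIV} into
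$\int P_y\varphi\dv\psi=-\int\psi\cdot P_y((Dy)^{-\top}D\varphi)$. The estimate
follows from $|P_y\,\cdot\,|\le P_y|\cdot|$ and \eqref{eq:area}.
\end{proof}

\begin{lemma}[Topological image]\label{lem:im}
Let $y\in\cY$.
\begin{enumerate}[label=(\roman*)]
\item Each point of $\Omega^y$ lies in a ball on which $P_y\varphi\ge1$ a.e., for
some nonnegative $\varphi\in C_c^\infty(\Omega)$.
\item We have $\chi_{\Omega^y}=\min\{P_y1,1\}$ a.e. In particular,
$|\Omega^y|<\infty$ and $y(x)\in\Omega^y$ for a.e.\ $x$.
\item For every $\varphi\in C_c^\infty(\Omega)$, we have
$\haus(\supp P_y\varphi\setminus\Omega^y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be good. By mollification, \eqref{DIV} holds for
$\varphi=\min\{\dist(\cdot,\RN\setminus U)/\delta,1\}$. Its right-hand side is
then $\delta^{-1}\int_0^\delta\Phi_\psi(U_l)\,dl$. Letting $\delta\to0$ gives
$\int P_y\chi_U\dv\psi=\Phi_\psi(U)$. By Lemma~\ref{lem:surf}(ii), the integrable
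functions $P_y\chi_U$ and $\deg(y,U,\cdot)$ have the same distributional
gradient. Hence
\begin{equation}\label{eq:deg}
P_y\chi_U=\deg(y,U,\cdot)\qquad\text{a.e.\ in }\RN .
\end{equation}

\emph{Claim (i).} Near a point of $\imt(y,U)$ the degree is a nonzero integer
constant, which is positive by \eqref{eq:deg}. Take any $\varphi\ge\chi_U$.

\emph{Claim (ii).} By \eqref{eq:deg}, $P_y\chi_U$ is at least $1$ a.e.\ in
$\imt(y,U)$ and vanishes a.e.\ elsewhere. By (G2), countably many good domains
cover $\Omega$. Thus $P_y1\geq1$ a.e.\ in $\Omega^y$ and $P_y1=0$ a.e.\ outside.
The last assertion follows from \eqref{eq:area}.

\emph{Claim (iii).} The set $S=\Omega\setminus y^{-1}(\Omega^y)$ is null by (ii).
By (G2) and the coarea formula, there is a good $U\supset\supp\varphi$ with
$\haus(S\cap\partial U)=0$. By \eqref{eq:deg}, $\supp P_y\varphi$ lies in the
compact set $\imt(y,U)\cup y(\partial U)$. Therefore
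$\supp P_y\varphi\setminus\Omega^y\subset y(S\cap\partial U)$, and this set is
$\haus$-null by Lemma~\ref{lem:surf}(i).
\end{proof}

The space of admissible states is
\[
\cQ=\{(y,n):y\in\cY,\ n\in W^{1,2}(\Omega^y;\SN)\}.
\]
We denote by $\bar n$ and $\overline{Dn}$ the extensions by zero to $\RN$. By
Lemma~\ref{lem:im}(ii), the composition $n\circ y$ is defined a.e.

\begin{corollary}[Product rule]\label{cor:prod}
Let $(y,n)\in\cQ$, let $0\le\varphi\in C_c^\infty(\Omega)$, and put
$w=\min\{P_y\varphi,1\}$. Then $w\bar n\in W^{1,1}(\RN;\RN)$ and
$D(w\bar n)=\bar n\otimes Dw+w\overline{Dn}$.
\end{corollary}

\begin{proof}
The right-hand side is integrable. In $\Omega^y$ the formula is the Leibniz rule
for bounded Sobolev functions. Outside $\supp w$ both sides vanish. The remaining
set $\supp w\setminus\Omega^y$ is closed and $\haus$-null, so (R) applies.
\end{proof}

\subsection{Compactness result}
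Fix a Borel function $\gamma\colon(0,\infty)\to[0,\infty]$ with
\begin{equation}\label{eq:gamma}
\lim_{s\to0^+}\gamma(s)=\lim_{s\to\infty}\gamma(s)/s=\infty .
\end{equation}

\begin{theorem}[Compactness]\label{thm:comp}
Let $(y_k,n_k)\in\cQ$ satisfy
\[
\sup_k\Big\{\|y_k\|_{W^{1,A}}+\int_\Omega\gamma(\det Dy_k)\,dx
+\int_{\Omega^{y_k}}|Dn_k|^2\,d\xi\Big\}<\infty .
\]
Then there is $(y,n)\in\cQ$ such that, along a subsequence,
\begin{gather}
y_k\wks y\ \text{ in }W^{1,A}(\Omega),\qquad
\mathbf M(Dy_k)\wk\mathbf M(Dy)\ \text{ in }L^1(\Omega),\label{c1}\\
P_{y_k}1\to P_y1\ \text{ in }L^1(\RN),\qquad
|\Omega^{y_k}\triangle\Omega^y|\to0,\label{c2}\\
\bar n_k\to\bar n\ \text{ in }L^2(\RN),\qquad
\overline{Dn_k}\wk\overline{Dn}\ \text{ in }L^2(\RN),\label{c3}\\
n_k\circ y_k\to n\circ y\ \text{ in }L^1(\Omega).\label{c4}
\end{gather}
\end{theorem}

\begin{proof}
Write $J_k=\det Dy_k$. By \eqref{eq:super} and \eqref{eq:gamma}, the sequences
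$|Dy_k|^{N-1}$ and $J_k$ are equi-integrable, and
\[
\eta(\delta):=\sup_k|\{J_k<\delta\}|\to0\qquad\text{as }\delta\to0 .
\]

\emph{Step 1 (Deformations).} Along a subsequence, $y_k\wks y$ in $W^{1,A}$,
$y_k\to y$ a.e., and $J_k\wk J$ in $L^1$ for some $y$ and $J$. The minors of order
at most $N-1$ converge in distributions to those of $Dy$
\cite[Theorem~8.20]{Da}. Being equi-integrable, they converge weakly in $L^1$. For
$E=\{J=0\}$ we have $|E|\le\eta(\delta)+\delta^{-1}\int_EJ_k\to\eta(\delta)$, so
$J>0$ a.e.

Weak convergence in $L^1$ is preserved under multiplication by a bounded, a.e.\
convergent sequence. Hence $y$ satisfies \eqref{DIV} with $J$ in place of
$\det Dy$. To identify $J$, let $x_0$ be a point of approximate differentiability
of $y$, with gradient $F$, and a Lebesgue point of $J$ and of $\cof Dy$, the latter
with value $\cof F$. Test with $\varphi((x-x_0)/r)$ and $r\psi((\xi-y(x_0))/r)$,
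rescale, and let $r\to0$. This gives
\[
J(x_0)\int(\dv\psi)(Fx)\,\varphi\,dx=-\int\psi(Fx)\cdot(\cof F)D\varphi\,dx .
\]
Taking $\psi(\xi)=\xi$ near $F(\supp\varphi)$ yields $J(x_0)=\det F$. Thus
$y\in\cY$ and \eqref{c1} holds.

\emph{Step 2 (Multiplicities).} Let $0\le\varphi\in C_c^\infty(\Omega)$. By
Lemma~\ref{lem:div}, $P_{y_k}\varphi$ is bounded in $W^{1,1}(\RN)$. By
\eqref{eq:area}, $\int\zeta P_{y_k}\varphi\to\int\zeta P_y\varphi$ for every
bounded continuous $\zeta$. Rellich's theorem then gives
$P_{y_k}\varphi\to P_y\varphi$ in $L^1_{\rm loc}$. These functions are nonnegative
and their integrals converge, so
\begin{equation}\label{eq:Pconv}
P_{y_k}\varphi\to P_y\varphi\qquad\text{in }L^1(\RN).
\end{equation}
Put $\mu_k=P_{y_k}1$ and $\mu=P_y1$. If $\varphi\le1$, then
$\|\mu_k-P_{y_k}\varphi\|_{L^1}=\int(1-\varphi)J_k$, and likewise for $y$. Hence
$\limsup_k\|\mu_k-\mu\|_{L^1}\le2\int(1-\varphi)J$, which is arbitrarily small.
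With Lemma~\ref{lem:im}(ii), this proves \eqref{c2}.

Splitting $\Omega$ according to whether $J_k<\delta$, we also get
\begin{equation}\label{eq:key}
\int_\Omega G\circ y_k\,dx\le\eta(\delta)+\frac1\delta\int_{\RN}G\mu_k\,d\xi
\qquad\text{for measurable }G\colon\RN\to[0,1].
\end{equation}
After enlarging $\eta$, the same holds for $y$ and $\mu$. Since $\mu_k$ converges
in $L^1$, it follows that $|y_k^{-1}(E_k)|\to0$ whenever $|E_k|\to0$.

\emph{Step 3 (Directors).} Along a subsequence, $\bar n_k\wk b$ and
$\overline{Dn_k}\wk B$ in $L^2(\RN)$. By \eqref{c2}, both limits vanish a.e.\
outside $\Omega^y$. By Lemma~\ref{lem:im}(i), $\Omega^y$ is covered by balls $V$ on
each of which $P_y\varphi\ge2$ for some $\varphi\geq0$. Fix such a pair and put
\[
w_k=\min\{P_{y_k}\varphi,1\},\qquad E_k=V\cap\{w_k<1\}.
\]
Then $|E_k|\to0$ by \eqref{eq:Pconv}, and so $|y_k^{-1}(E_k)|\to0$. By
\eqref{eq:DPest} and equi-integrability,
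\[
\int_V|Dw_k|\,d\xi\le\int_{y_k^{-1}(E_k)}|\cof Dy_k|\,|D\varphi|\,dx\to0 .
\]
Corollary~\ref{cor:prod} now shows that $w_k\bar n_k\wk b$ and
$D(w_k\bar n_k)\wk B$ in $L^1(V)$. Thus $Db=B$ in $V$. By Rellich's theorem,
$w_k\bar n_k\to b$ strongly in $L^1(V)$. As $|w_k\bar n_k|=w_k\to1$ in $L^1(V)$,
we get $|b|=1$ in $V$. Therefore $n:=b|_{\Omega^y}$ belongs to
$W^{1,2}(\Omega^y;\SN)$, with $b=\bar n$ and $B=\overline{Dn}$. Finally,
$\|\bar n_k\|_{L^2}^2=|\Omega^{y_k}|\to|\Omega^y|=\|\bar n\|_{L^2}^2$, which gives
\eqref{c3}.

\emph{Step 4 (Compositions).} Let $\zeta\colon\RN\to\RN$ be continuous with
$|\zeta|\le1$, so that $\zeta\circ y_k\to\zeta\circ y$ in $L^1$. Apply
\eqref{eq:key} to $|\bar n_k-\zeta|/2$, and its version for $y$ to
$|\bar n-\zeta|/2$. By the triangle inequality, \eqref{c2} and \eqref{c3},
\[
\limsup_k\int_\Omega|n_k\circ y_k-n\circ y|\,dx
\le4\eta(\delta)+\frac2\delta\int_{\RN}|\bar n-\zeta|\,\mu\,d\xi .
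\]
Let $\zeta$ run through mollifications of $\bar n$, and then let $\delta\to0$. This
proves \eqref{c4}.
\end{proof}

\section{Quasistatic evolution for time-independent boundary data}\label{sec:ti}

\subsection{Setting of the problem}
Let $\Lambda,\Sigma\subset\partial\Omega$ be $\haus$-measurable, with
$\haus(\Lambda)>0$. For $d\in\cY$, let $\cQ_d$ be the set of states with $y=d$ on
$\Lambda$ in the sense of traces. The density
$W\colon\RNN\times\SN\to[0,\infty]$ in \eqref{eq:I} satisfies the following
conditions.
\begin{enumerate}[label=(W\arabic*)]
\item $W$ is finite and continuous on $\RNN_+\times\SN$, and equals $+\infty$
elsewhere.
\item $W(F,e)\ge c_WA(|F|)+\gamma(\det F)$ on $\RNN_+\times\SN$, with $c_W>0$ and
$\gamma$ as in \eqref{eq:gamma}.
\item For each $e\in\SN$, $W(F,e)$ is a convex function of $\mathbf M(F)$ for
$F\in\RNN_+$.
\end{enumerate}
The loads $\ell_t=(f_t,g_t,h_t)$ form a curve in $W^{1,1}(0,T;Y)$, where
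\[
Y=M^{\bar A}(\Omega;\RN)\times M^{\bar A}(\Sigma;\RN)\times L^1(\RN;\RN).
\]
For $\ell=(f,g,h)$ and $q=(y,n)$, set
\begin{equation}\label{eq:E}
\langle\ell,q\rangle=\int_\Omega f\cdot y\,dx+\int_\Sigma g\cdot y\,d\haus
+\int_{\Omega^y}h\cdot n\,d\xi,\qquad
\cE(t,q)=I(q)-\langle\ell_t,q\rangle .
\end{equation}
The dissipation $\cD$ is the one associated with $z(q)=n\circ y$. Measurability of
an evolution refers to the weak topology of $\cQ$, that is, the weak-$*$ topology
of $W^{1,A}$ for $y$ and the weak topology of $L^2$ for $\bar n$ and
$\overline{Dn}$.

\begin{theorem}[Existence for time-independent boundary data]\label{thm:ti}
Assume {\rm(W1)--(W3)}. Every $q^0\in\cQ_d$ that is stable at time $0$ is the
initial value of a measurable energetic solution of $(\cQ_d,\cE,\cD)$.
\end{theorem}

\subsection{Lower semicontinuity and a modular inequality}
It is convenient to equip $\cQ$ with the metric
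\[
\rho(q,q')=\|y-y'\|_{L^1(\Omega)}+\|\bar n-\bar n'\|_{L^1(\RN)} .
\]

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
Let $\|y_k\|_{L^A}+I(q_k)$ be bounded. Then, along a subsequence,
\eqref{c1}--\eqref{c4} hold for some $q\in\cQ$, $\rho(q_k,q)\to0$, the traces of
$y_k$ converge weakly in $L^1(\partial\Omega)$ to that of $y$, and
$I(q)\le\liminf_kI(q_k)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:comp} applies by (W2). It gives the convergences and the
semicontinuity of the nematic term. By \eqref{c4}, a subsequence of
$(Dy_k,n_k\circ y_k)$ generates a Young measure $\nu_x\otimes\delta_{n(y(x))}$; see
\cite[Chapter~8]{FL}. By \eqref{c1}, $\int\mathbf M\,d\nu_x=\mathbf M(Dy(x))$ a.e.
Since $W$ is nonnegative and, by (W1)--(W2), lower semicontinuous,
\[
\liminf_k\int_\Omega W(Dy_k,n_k\circ y_k)\,dx
\ge\int_\Omega\int W(F,n\circ y)\,d\nu_x(F)\,dx .
\]
In particular, $\nu_x$ is concentrated on $\RNN_+$. Jensen's inequality and (W3)
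complete the proof.
\end{proof}

Consequently, on sets where $\|y\|_{L^A}+I(q)$ is bounded, convergence in $\rho$
implies weak convergence in $\cQ$. For evolutions with values in such a set, it
suffices to check measurability with respect to $\rho$.

\begin{lemma}[Modular inequality]\label{lem:mod}
There is a constant $C$, depending on $d$, such that for all $q=(y,n)\in\cQ_d$
\[
\int_\Omega A(|y|)\,dx+\int_{\partial\Omega}A(|y|)\,d\haus\le C(I(q)+1).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be either Lebesgue measure on $\Omega$ or $\haus$ on $\Lambda$. For
$0\le w\in W^{1,1}(\Omega)$, the trace and Poincar\'e inequalities give
$\int_\Omega w+\int_{\partial\Omega}w\le C(\int_\Omega|Dw|+\int w\,d\sigma)$. Take
$w=A(a)$ with $a=\min\{|y|,j\}$. By convexity, $A'(a)s\le A(2a)+A(s)$ for $s\geq0$.
Hence $|Dw|\le\varepsilon\kappa w+\varepsilon A(|Dy|/\varepsilon)$. Absorb the
first term by fixing a small $\varepsilon$, use the doubling condition, and let
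$j\to\infty$. We obtain
\[
\int_\Omega A(|y|)+\int_{\partial\Omega}A(|y|)
\le C\Big(\int_\Omega A(|Dy|)+\int A(|y|)\,d\sigma\Big).
\]
The first choice of $\sigma$, applied to $d$, shows that
$\int_\Lambda A(|d|)<\infty$. The second choice and (W2) then give the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ti}}
Let $X=\{q\in\cQ_d:I(q)<\infty\}$, with the metric $\rho$. H\"older's inequality
and Lemma~\ref{lem:mod} give
\begin{equation}\label{eq:load}
|\langle\ell,q\rangle|\le C\|\ell\|_Y(I(q)+1)
\qquad\text{for all }\ell\in Y,\ q\in X.
\end{equation}
Suppose first that $f$ and $g$ are bounded. Since $A$ is superlinear,
Lemma~\ref{lem:mod} gives $|\langle\ell,q\rangle|\le\frac14I(q)+C_\ell$. Moreover,
$\langle\ell,\cdot\rangle$ is continuous along the subsequences of
Lemma~\ref{lem:lsc}. Such loads are dense in $Y$, and $\{\ell_t:t\in[0,T]\}$ is
compact. By \eqref{eq:load}, the continuity therefore extends to every $\ell_t$,
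and $|\langle\ell_t,q\rangle|\le\frac12I(q)+C$. Thus
\begin{equation}\label{eq:coer}
I(q)\le2\cE(t,q)+C\qquad\text{on }[0,T]\times X.
\end{equation}
Condition (E1) now follows from Lemmas~\ref{lem:lsc} and~\ref{lem:mod}. At the
times where $\ell$ is differentiable,
$\partial_t\cE(t,q)=-\langle\dot\ell_t,q\rangle$. So (E2) and (E3) follow from
\eqref{eq:load} and \eqref{eq:coer}, with $\lambda(t)=C\|\dot\ell_t\|_Y$.

Theorem~\ref{thm:MR} provides an energetic solution in $X$, and competitors of
infinite energy do not affect stability. Testing stability with $q^0$ and using
$\cD\le2|\Omega|$ shows that $I(q_t)$ is bounded. Hence the solution is measurable
for the weak topology as well. \qed

\section{Quasistatic evolution for time-dependent boundary data}\label{sec:td}

\subsection{Setting of the problem}
Let $O\subset\RN$ be open and bounded, with $\Lambda\subset\overline O$. Let
$\cQ^O$ be the set of states with $y(x)\in O$ a.e. By Lemma~\ref{lem:im}(ii) and
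\eqref{eq:area}, this condition means $|\Omega^y\setminus O|=0$, and it implies
$\Omega^y\subset\overline O$.

Call $\phi$ a \emph{placement} if it is a bi-Lipschitz homeomorphism of
$\overline O$ with $\phi(O)=O$ and $\det D\phi>0$ a.e. The boundary data are
placements $d_t$, $t\in[0,T]$, such that $t\mapsto d_t$ and $t\mapsto d_t^{-1}$
belong to $W^{1,\infty}(0,T;\mathrm{Lip}(\overline O;\RN))$. (That $d_t$ maps $O$
onto itself is also used in \cite{BS}.) We write $\cQ^O_{d_t}$ for the states in
$\cQ^O$ with $y=d_t$ on $\Lambda$, and $v_t=\dot d_t\circ d_t^{-1}$ for the
velocity field.

The energy is again \eqref{eq:E}, now with the vector fields
\[
f\in W^{1,1}(0,T;L^1(\Omega)),\quad g\in W^{1,1}(0,T;L^1(\Sigma)),\quad
h\in W^{1,1}(0,T;L^1(O))\cap L^1(0,T;W^{1,1}(O)).
\]
The choice $\Sigma=\Lambda$ is allowed. We add three conditions on $W$, in which
$F,G\in\RNN_+$ and $e\in\SN$.
\begin{enumerate}[label=(W\arabic*),start=4]
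\item $W(\cdot,e)$ is $C^1$ on $\RNN_+$. We put $K(F,e)=\partial_FW(F,e)F^\top$.
\item $|K(F,e)|\le a_W(W(F,e)+b_W)$ for some constants $a_W>0$ and $b_W\ge0$.
\item For each $\varepsilon>0$ there is $\delta>0$ such that
$|K(GF,e)-K(F,e)|\le\varepsilon(W(F,e)+b_W)$ whenever $|G-\Id|<\delta$.
\end{enumerate}
For $q\in\cQ^O$ of finite energy and $H\in L^\infty(O;\RNN)$, define
\[
\cS(q,H)=\int_\Omega K(Dy,n\circ y):H\circ y\,dx
+\int_{\Omega^y}\big(|Dn|^2\Id-2Dn^\top Dn\big):H\,d\xi .
\]
By (W5), $|\cS(q,H)|\le C\|H\|_\infty(I(q)+1)$. The power of the boundary data is
\begin{equation}\label{eq:P}
\begin{split}
\cP(t,q)=\cS(q,Dv_t)&-\int_\Omega f_t\cdot v_t\circ y\,dx
-\int_\Sigma g_t\cdot v_t\circ y\,d\haus\\
&-\int_{\Omega^y}\big((Dh_t)v_t+h_t\dv v_t\big)\cdot n\,d\xi .
\end{split}
\end{equation}

\begin{theorem}[Existence for time-dependent boundary data]\label{thm:td}
Assume {\rm(W1)--(W6)}, and let $q^0$ be stable in $\cQ^O_{d_0}$ at time $0$. Then
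there is a measurable curve $t\mapsto q_t\in\cQ^O$ with $q_0=q^0$ such that, for
all $t\in[0,T]$:
\begin{enumerate}[label=(\roman*)]
\item $q_t\in\cQ^O_{d_t}$;
\item $\cE(t,q_t)\le\cE(t,q')+\cD(q_t,q')$ for all $q'\in\cQ^O_{d_t}$;
\item $\displaystyle\cE(t,q_t)+\mathrm{Var}_{\cD}(q;[0,t])
=\cE(0,q^0)+\int_0^t\partial_t\cE(\tau,q_\tau)\,d\tau
+\int_0^t\cP(\tau,q_\tau)\,d\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:P}
In the August 2024 version of \cite{BS}, the load terms of $\cP$ are displayed with
the opposite sign and without $(Dh_t)v_t$. This is a misprint. The proof there
rests on the identity \eqref{eq:dF} below, and the derivatives computed there lead
to \eqref{eq:P}.
\end{remark}

\subsection{Auxiliary formulation}
For a placement $\phi$, set $\phi_*(u,m)=(\phi\circ u,m\circ\phi^{-1})$.

\begin{lemma}[Transport of states]\label{lem:tr}
The map $\phi_*$ is a bijection of $\cQ^O$ that preserves $z$. Moreover,
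$|\Omega^{\phi\circ u}\triangle\phi(\Omega^u)|=0$ for all $(u,m)\in\cQ^O$.
\end{lemma}

\begin{proof}
Put $y=\phi\circ u$ and $V=\phi(\Omega^u)$, which is open by invariance of domain.
Preimages of null sets under $u$ are null, so the chain rule
$Dy=(D\phi\circ u)Du$ holds. Thus $y\in W^{1,A}$ has an integrable, positive
Jacobian. By the definition of the push-forward,
$P_y\varphi=(P_u\varphi)\circ\phi^{-1}$ a.e.\ in $O$, and $P_y\varphi=0$ a.e.\
elsewhere.

Let $\varphi\in C_c^\infty(\Omega)$ and $S_\varphi=\phi(\supp P_u\varphi)$. By a
bi-Lipschitz change of variables, in $V$ we have
\[
DP_y\varphi=\big((D\phi)^{-\top}DP_u\varphi\big)\circ\phi^{-1}
=P_y\big((Dy)^{-\top}D\varphi\big).
\]
Outside the compact set $S_\varphi$ both ends of this identity vanish, and
$\haus(S_\varphi\setminus V)=0$ by Lemma~\ref{lem:im}(iii). So \eqref{eq:DP} holds
by (R), and $y\in\cY$.

Lemma~\ref{lem:im}(ii) now gives $|\Omega^y\triangle V|=0$. By
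Lemma~\ref{lem:im}(i), countably many of the sets $S_\varphi$ cover $\Omega^y$, so
$\haus(\Omega^y\setminus V)=0$. Since $m\circ\phi^{-1}\in W^{1,2}(V)$, property (R)
gives $m\circ\phi^{-1}\in W^{1,2}(\Omega^y)$. Hence $\phi_*(u,m)\in\cQ^O$. Clearly
$z$ is unchanged, and $(\phi^{-1})_*$ is the inverse map.
\end{proof}

\begin{lemma}[Expansion of the energy]\label{lem:exp}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If
$q\in\cQ^O$ has finite energy, $\phi$ is a placement, and $H=D\phi-\Id$ satisfies
$\|H\|_\infty<\delta$, then
\[
|I(\phi_*q)-I(q)-\cS(q,H)|\le\varepsilon\|H\|_\infty(I(q)+1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tr} and a change of variables,
\[
I(\phi_*q)=\int_\Omega W\big((\Id+H\circ y)Dy,n\circ y\big)\,dx
+\int_{\Omega^y}|Dn(\Id+H)^{-1}|^2\det(\Id+H)\,d\xi .
\]
For a small matrix $H$, put $G_\theta=\Id+\theta H$. By (W4)--(W6),
\[
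W(G_1F,e)-W(F,e)=\int_0^1K(G_\theta F,e):HG_\theta^{-1}\,d\theta
=K(F,e):H+o(|H|)\,(W(F,e)+b_W),
\]
uniformly in $F$ and $e$. For any matrix $B$, we also have
\[
|BG_1^{-1}|^2\det G_1=|B|^2+(|B|^2\Id-2B^\top B):H+O(|B|^2|H|^2).
\]
Integrating these two expansions gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:td}}
Put $\Upsilon_t=(d_t)_*$, and let $\cQ^O_{\rm id}$ be the set of $(u,m)\in\cQ^O$
with $u=\mathrm{id}$ on $\Lambda$. Traces commute with Lipschitz maps, so
$\Upsilon_t$ is a bijection from $\cQ^O_{\rm id}$ onto $\cQ^O_{d_t}$. It preserves
$z$ and is bi-Lipschitz for $\rho$, uniformly in $t$. Approximating $\bar m$ in
$L^1$ by functions in $C_c(O)$ shows that $t\mapsto\Upsilon_tp$ is continuous.
Hence $(t,p)\mapsto\Upsilon_tp$ is continuous. We apply Theorem~\ref{thm:MR} to
\[
X=\{p\in\cQ^O_{\rm id}:I(\Upsilon_0p)<\infty\},\qquad
\cF(t,p)=\cE(t,\Upsilon_tp).
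\]

\emph{Step 1 (Stored energy).} We have $\Upsilon_sp=\phi_*\Upsilon_tp$ with
$\phi=d_s\circ d_t^{-1}$. The field $H=D\phi-\Id=D\big((d_s-d_t)\circ d_t^{-1}\big)$
satisfies $\|H\|_\infty\le C|s-t|$. Put $j(t)=I(\Upsilon_tp)+1$. By
Lemma~\ref{lem:exp},
\[
|j(s)-j(t)|\le C|s-t|\,j(t)
\]
whenever $j(t)<\infty$ and $|s-t|$ is below a fixed threshold. So, if $j$ is finite
at one time, it is finite and Lipschitz on $[0,T]$. In particular, $\Upsilon_t(X)$
is the set of all states of finite energy in $\cQ^O_{d_t}$.

At the times where $d$ is differentiable, $H=(s-t)Dv_t+o(|s-t|)$ in $L^\infty$.
Lemma~\ref{lem:exp} then gives, uniformly in $p\in X$,
\begin{equation}\label{eq:dj}
|j(s)-j(t)-(s-t)\cS(\Upsilon_tp,Dv_t)|\le o(|s-t|)\,j(t).
\end{equation}

\emph{Step 2 (Loads).} With $\tilde h_t=(h_t\circ d_t)\det Dd_t$, we have
\begin{equation}\label{eq:work}
\langle\ell_t,\Upsilon_tp\rangle=\int_\Omega f_t\cdot d_t\circ u\,dx
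+\int_\Sigma g_t\cdot d_t\circ u\,d\haus+\int_O\tilde h_t\cdot\bar m\,d\xi .
\end{equation}
The field $h$ lies in $W^{1,1}((0,T)\times O)$, and $(t,\xi)\mapsto(t,d_t(\xi))$ is
bi-Lipschitz. Also, $t\mapsto\det Dd_t$ lies in $W^{1,\infty}(0,T;L^\infty(O))$. By
the chain and product rules, $\tilde h\in W^{1,1}(0,T;L^1(O))$ and
\[
\partial_t\tilde h_t=\big(\dot h_t+(Dh_t)v_t+h_t\dv v_t\big)\circ d_t\;\det Dd_t .
\]
Recall that $u$ takes values in $\overline O$ and $|\bar m|\le1$. Thus
\eqref{eq:work} is bounded on $[0,T]\times X$ and absolutely continuous in $t$. At
the times where $f$, $g$, $\tilde h$ and $d$ are differentiable, it is
differentiable uniformly in $p$, with derivative bounded by
$C(1+\|\dot f_t\|_{L^1}+\|\dot g_t\|_{L^1}+\|\partial_t\tilde h_t\|_{L^1})$.
Together with Step~1, this proves (E2) and (E3). Differentiating \eqref{eq:work}
and using \eqref{eq:dj}, we obtain, for a.e.\ $t$ and all $p\in X$,
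\begin{equation}\label{eq:dF}
\partial_t\cF(t,p)=\partial_t\cE(t,\Upsilon_tp)+\cP(t,\Upsilon_tp).
\end{equation}

\emph{Step 3 (Conclusion).} On a sublevel of $\cE(t,\cdot)$ in $\cQ^O_{d_t}$, both
$I$ and $\|y\|_\infty$ are bounded, so Lemma~\ref{lem:lsc} applies. The boundary
condition passes to the limit, and so does the confinement, by \eqref{c2}. The
load terms converge because $y_k$, its trace and $\bar n_k$ are uniformly bounded
and converge weakly in $L^1$. Hence the sublevel is compact and $z$ is continuous
on it. Applying $\Upsilon_t^{-1}$ gives (E1).

The state $p^0=\Upsilon_0^{-1}q^0$ is stable. Let $p_t$ be the solution given by
Theorem~\ref{thm:MR}, and put $q_t=\Upsilon_tp_t$. This curve is measurable for
$\rho$. Testing stability with $p^0$ bounds $I(q_t)$, so the curve is weakly
measurable too. The function
$\partial_t\cE(t,q_t)=-\langle\dot\ell_t,q_t\rangle$ is integrable, and hence so is
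$\cP(t,q_t)$, by \eqref{eq:dF}. Since $\Upsilon_t$ preserves $z$, the stability and
the energy balance of $p_t$ become (ii) and (iii). \qed

\appendix
\section{Proof of Lemma \ref{lem:surf}}
The arguments are those of \cite{KKM} and \cite{MS}.

\emph{Claim (i).} Put $r=N-1$. In a chart, $y|_{\partial U}$ becomes a continuous
map $v$ on an open subset of $\R^r$ with $A(|Dv|)\in L^1$. For every cube $Q$,
\begin{equation}\label{eq:osc}
(\diam v(Q))^r\le C\int_Q\big(1+A(|Dv|)\big).
\end{equation}
This is clear for $r=1$. For $r\ge2$, use the estimates
$|v(x)-v_Q|\le C\int_Q|Dv(x')||x-x'|^{1-r}dx'$ and
$\int_E|x-x'|^{1-r}dx'\le C|E|^{1/r}$, where $v_Q$ is the mean of $v$. With
$E_j=Q\cap\{2^j\le|Dv|<2^{j+1}\}$, they give
$\diam v(Q)\le C|Q|^{1/r}+C\sum_{j\ge0}2^j|E_j|^{1/r}$. By H\"older's inequality,
\[
\sum_{j\ge0}2^j|E_j|^{1/r}\le\Big(\sum_{j\ge0}A(2^j)|E_j|\Big)^{\frac1r}
\Big(\sum_{j\ge0}2^j\Big(\frac{2^j}{A(2^j)}\Big)^{\frac1{r-1}}\Big)^{\frac{r-1}r}.
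\]
The last series converges by \eqref{eq:A}, which proves \eqref{eq:osc}. Splitting
an open set $G$ into small cubes gives
$\mathcal H^r(v(G))\le C\int_G(1+A(|Dv|))$. Both assertions follow.

\emph{Claim (ii).} Choose smooth maps $v_j$ on $\RN$ that converge to $y$ on
$\partial U$, uniformly and in $W^{1,N-1}(\partial U)$. The classical degree
formula and Piola's identity give
\[
\int\deg(v_j,U,\cdot)\dv\psi\,d\xi
=\int_{\partial U}\psi\circ v_j\cdot(\cof Dv_j)\nu_U\,d\haus .
\]
The vector $(\cof Dv_j)\nu_U$ is a polynomial of degree $N-1$ in the tangential
gradient. Hence the right-hand side tends to $\Phi_\psi(U)$, and the degrees,
whose supports lie in a fixed ball, are bounded in $BV(\RN)$. They converge
pointwise to $\deg(y,U,\cdot)$ outside $y(\partial U)$, which is null by (i). By
compactness they converge in $L^1$, and the formula passes to the limit. \qed

\begin{thebibliography}{99}
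\bibitem{BD} M. Barchiesi, A. DeSimone, \emph{Frank energy for nematic elastomers:
a nonlinear model}, ESAIM Control Optim. Calc. Var. 21 (2015).
\bibitem{BHM} M. Barchiesi, D. Henao, C. Mora-Corral, \emph{Local invertibility in
Sobolev spaces with applications to nematic elastomers and magnetoelasticity},
Arch. Ration. Mech. Anal. 224, 743--816 (2017).
\bibitem{B} M. Bresciani, \emph{Quasistatic evolution in magnetoelasticity under
subcritical coercivity assumptions}, Calc. Var. 62, Article 181 (2023).
\bibitem{BDK} M. Bresciani, E. Davoli, M. Kru\v z\'ik, \emph{Existence results in
large-strain magnetoelasticity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40,
557--592 (2023).
\bibitem{BFM} M. Bresciani, M. Friedrich, C. Mora-Corral, \emph{Variational models
with Eulerian-Lagrangian formulation allowing for material failure},
arXiv:2402.12870.
\bibitem{BS} M. Bresciani, B. Stroffolini, \emph{Quasistatic evolution of
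Orlicz-Sobolev nematic elastomers}, Ann. Mat. Pura Appl. 204 (2025);
arXiv:2408.14911. We refer to the version of August 2024.
\bibitem{Da} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations},
2nd ed., Springer (2008).
\bibitem{FL} I. Fonseca, G. Leoni, \emph{Modern Methods in the Calculus of
Variations: $L^p$ Spaces}, Springer (2007).
\bibitem{FM} G. Francfort, A. Mielke, \emph{Existence results for a class of
rate-independent material models with nonconvex elastic energies}, J. Reine Angew.
Math. 595, 55--91 (2006).
\bibitem{GMS} M. Giaquinta, G. Modica, J. Sou\v cek, \emph{Cartesian Currents in
the Calculus of Variations}, Springer (1998).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential
Theory of Degenerate Elliptic Equations}, Oxford University Press (1993).
\bibitem{HM} D. Henao, C. Mora-Corral, \emph{Fracture surfaces and the regularity
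of inverses for BV deformations}, Arch. Ration. Mech. Anal. 201, 575--629 (2011).
\bibitem{HS} D. Henao, B. Stroffolini, \emph{Orlicz-Sobolev nematic elastomers},
Nonlinear Anal. 194, 111513 (2020).
\bibitem{KKM} J. Kauhanen, P. Koskela, J. Mal\'y, \emph{On functions with
derivatives in a Lorentz space}, Manuscripta Math. 100, 87--101 (1999).
\bibitem{KSZ} M. Kru\v z\'ik, U. Stefanelli, J. Zeman, \emph{Existence results for
incompressible magnetoelasticity}, Discrete Contin. Dyn. Syst. 35, 2615--2623
(2015).
\bibitem{Ma} J. Mal\'y, \emph{Coarea property of Sobolev maps}, in Nonlinear
Analysis, Function Spaces and Applications, Vol.~7, Prague (2003).
\bibitem{MR} A. Mielke, T. Roub\'i\v cek, \emph{Rate-Independent Systems. Theory
and Application}, Springer (2015).
\bibitem{Mu} S. M\"uller, \emph{Weak continuity of determinants and nonlinear
elasticity}, C. R. Acad. Sci. Paris S\'er. I Math. 307, 501--506 (1988).
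\bibitem{MS} S. M\"uller, S. J. Spector, \emph{An existence theory for nonlinear
elasticity that allows for cavitation}, Arch. Ration. Mech. Anal. 131, 1--66
(1995).
\bibitem{MTY} S. M\"uller, Q. Tang, B. S. Yan, \emph{On a new class of elastic
deformations not allowing for cavitation}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 11, 217--243 (1994).
\end{thebibliography}

\end{document}
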